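\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[textwidth=16cm,hmarginratio=1:1]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Cw}{\mathscr{C}_w}
\newcommand{\tC}{\widetilde{\mathscr{C}}_w}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
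\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\im}{im}

\title{Lusztig Parameters and Simple Heads of Convolution Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We prove that the convolution of a fixed simple quiver Hecke module
with almost every other simple module has a simple head and a simple
socle. Neither module is assumed to be real.
This holds in every quantum unipotent category, in all symmetrizable
types and over any field, and the Lusztig parameters of the exceptions
lie on finitely many affine hyperplanes.
In symmetric type and characteristic zero, we compute the head, the
socle and the degrees of the $R$-matrices for these pairs, and we show
that the conclusion of Leclerc's conjecture on products of dual
canonical basis vectors holds for them.
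\end{abstract}

\maketitle

\section{Introduction}

A basic problem about dual canonical bases is to describe the product
of two basis vectors. Its categorical form asks for the structure of
the convolution $M\circ N$ of two simple modules over a quiver Hecke
algebra. In the quantum unipotent category $\Cw$, simple modules are
labelled by their Lusztig parameters $\ba^{\bw}\in\ZZ_{\geq0}^r$, and
one would like an answer in terms of these vectors.
For example, Bi~\cite{bi} computes the parameters of all
determinantial modules in symmetric type, and uses them to factor
these modules in types $A$, $D$ and $E$.

The main structure theorem for $M\circ N$ assumes that one factor is
\emph{real}, meaning that its convolution square is simple.
Leclerc~\cite{leclerc} discovered that non-real basis vectors exist.
He conjectured that a product with a real vector either is a multiple
of a basis vector, or has exactly one term of highest and one term of
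lowest $q$-degree.
In symmetric type, Kang--Kashiwara--Kim--Oh proved that a convolution
with a real factor has a simple head and a simple socle~\cite{kkko15}.
They deduced Leclerc's conjecture and the monoidal categorification of
$\Cw$ from this result~\cite{kkko18}.
Kashiwara--Park~\cite{kp} extended the simplicity theorem to
symmetrizable type, for real modules with an affinization.
Lapid--M\'inguez gave the analogue for $p$-adic general linear
groups~\cite{lm18}, and have studied socle formulas for rigid
components in type $A$~\cite{lm26}.
However, non-real modules can have positive density among all Lusztig
parameters (Example~\ref{ex:wild}), and these results do not apply to
a product of two of them.

We show that reality can be replaced by a condition which almost every
simple module satisfies. For $\bw=(i_1,\ldots,i_r)$, let $k^+$ be the
next position after $k$ carrying the letter $i_k$, and let $J$ be the
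set of $k$ for which such a position exists. Call
$\ba=(a_1,\ldots,a_r)$ \emph{$D$-generic} if
\begin{equation}\label{eq:intro-generic}
 \Bigl|\sum_{k\in J}n_k(a_k-a_{k^+})\Bigr|>D\sum_{k\in J}n_k
 \qquad\text{for all }\bn\in\ZZ_{\geq0}^J
 \text{ with }0<\sum_{k\in J}n_k\leq D.
\end{equation}
This excludes finitely many affine hyperplanes.
Theorem~\ref{thm:main} provides a constant $K$ with the following
property. Let $M$ and $N$ be simple, let the entries of $\ba^{\bw}(M)$
have sum at most $m$, and let $\ba^{\bw}(N)$ be $Km$-generic. Then
\[
 \hd(N\circ M)\simeq\soc(M\circ N)
 \qquad\text{and}\qquad
 \hd(M\circ N)\simeq\soc(N\circ M)
\]
are simple, and each of them, together with $N$, determines $M$.
Their parameters are translates of $\ba^{\bw}(N)$, by vectors depending
only on $M$ and on the signs of the sums on the left
of~\eqref{eq:intro-generic}.
The theorem holds for every quiver Hecke algebra over every field.
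Its proof uses no affinization of $M$ or $N$.

In symmetric type and characteristic zero, the translation vectors can
be read from Laurent expansions in the determinantial modules
$M(s_{i_1}\cdots s_{i_k}\varpi_{i_k},\varpi_{i_k})$.
For the same pairs, Theorem~\ref{thm:symmetric} gives the degree of the
$R$-matrix as
\[
 \Lambda(N,M)=\max_{p\in\supp M}\omega\bigl(g(N),p\bigr).
\]
Here $\supp M$ is the set of exponents in the expansion of $M$, the
form $\omega$ is that of the quantum torus, and $g(N)$ is linear in
$\ba^{\bw}(N)$. The maximum is attained at a single exponent, which
determines $\hd(N\circ M)$. The theorem also proves the conclusion of
Leclerc's conjecture for $M$ and $N$.
Tropical formulas of this kind are known when one factor is a cluster
monomial; see~\cite{kk,cao}, and~\cite{cfm} for related invariants.

The proof rests on the Laurent expansions of
Kashiwara--Kim~\cite{kk} and Kashiwara--Kim--Oh--Park~\cite{kkop24},
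which are pointed in the sense of Qin~\cite{qin}, and on the rigidity
of the localization of $\Cw$~\cite{kkop21,kkop23}.
It has two new steps. The first is a degree estimate for the Laurent
coefficients of all simple modules (Proposition~\ref{prop:estimate}).
It implies that a product of two generic modules with the same signs
has no second composition factor close to its leading one.
The second is a refinement of a nonvanishing lemma
from~\cite{kkko15,kkko18}: a certain composite of morphisms is
nonzero already on the factors close to the leading one
(Lemma~\ref{lem:detect}).
The idea that a generic direction should behave like a cluster to any
finite order comes from the scattering diagrams of
Gross--Hacking--Keel--Kontsevich~\cite{ghkk}, although we do not use
them.

Some hyperplanes must be excluded (Example~\ref{ex:affine}).
We do not determine the exact set of exceptions; for them we obtain
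only a bound on the lengths of the head and socle that is independent
of $N$.
Section~\ref{sec:preliminaries} collects the results that we quote.
Section~\ref{sec:generic} studies generic parameters, and
Section~\ref{sec:heads} proves the simplicity theorem.
Section~\ref{sec:symmetric} treats symmetric type and ends with two
examples.

\section{Preliminaries}\label{sec:preliminaries}

Let $\fg$ be a symmetrizable Kac--Moody algebra, and let $R$ be any
quiver Hecke algebra for $\fg$ over a field $\Bbbk$.
No further assumption is made until Section~\ref{sec:symmetric}.

\subsection{Quantum unipotent categories and Lusztig parameters}

We work with finite-dimensional graded modules, and write $q$ for the
grading shift and $\circ$ for convolution.
A morphism $U\to V$ of degree $d$ is a degree-preserving map
$q^dU\to V$, and $\HOM(U,V)$ is the sum of these spaces over $d$.
All morphisms below are homogeneous. Isomorphisms and composition
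factors are taken up to grading shift.
Every simple module $L$ satisfies $\HOM(L,L)=\Bbbk$.

Fix a Weyl group element $w$ and a reduced expression
$\bw=(i_1,\ldots,i_r)$. Define $k^+$ and $J$ as in the introduction.
Let $\Cw$ be the quantum unipotent category, with cuspidal modules
$S_1,\ldots,S_r$. Its simple modules are the heads of the products
\[
 S_r^{\circ a_r}\circ\cdots\circ S_1^{\circ a_1},
 \qquad (a_1,\ldots,a_r)\in\ZZ_{\geq0}^r,
\]
and the exponent vector is the Lusztig parameter $\ba^{\bw}$ of the
head; see~\cite{kkop18}. In finite type, $\mathscr C_{w_0}$ contains all
finite-dimensional graded modules. Put
\[
 T_k=M(s_{i_1}\cdots s_{i_k}\varpi_{i_k},\varpi_{i_k}),
 \qquad
 T^a=T_1^{\circ a_1}\circ\cdots\circ T_r^{\circ a_r}
 \quad(a\in\ZZ_{\geq0}^r).
\]
These determinantial modules are real and commute, so every $T^a$ is
simple~\cite{kkop18}.

\subsection{Localization and duality}

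Let $\tC$ be obtained from $\Cw$ by inverting the $T_k$ with
$k\notin J$. We use the following results of~\cite{kkop21,kkop23}.
The category $\tC$ is abelian, its objects have finite length, and
$\circ$ is exact in each variable.
The functor $\Cw\to\tC$ is exact and monoidal, and it sends
non-isomorphic simple modules to non-isomorphic simple objects.
The inverted modules commute with all simple modules, and every simple
object of $\tC$ is a simple module of $\Cw$ times a product of their
inverses. Finally, $\tC$ is rigid.

Thus there is an exact contravariant equivalence $\sD$ with
$\sD(U\circ V)\simeq\sD V\circ\sD U$, and there are natural
degree-preserving isomorphisms
\begin{equation}\label{eq:adjunction}
 \begin{split}
 \HOM(L\circ U,V)&\simeq\HOM(U,\sD L\circ V),\\
 \HOM(U\circ\sD L,V)&\simeq\HOM(U,V\circ L).
 \end{split}
\end{equation}
For $s=1$, the next lemma is the rigid form of
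\cite[Lemma~3.1.5]{kkko18}.

\begin{lemma}\label{lem:nonvanishing}
Let $M_1,\ldots,M_s$ be pairwise non-isomorphic simple objects of
$\tC$. If $f_j:U\to U'\circ M_j$ and $\phi_j:M_j\circ V\to V'$ are
nonzero, then the composites
\[
 U\circ V\xrightarrow{f_j\circ V}U'\circ M_j\circ V
 \xrightarrow{U'\circ\phi_j}U'\circ V'
 \qquad(1\leq j\leq s)
\]
are linearly independent.
\end{lemma}

\begin{proof}
Under~\eqref{eq:adjunction}, the $j$th composite becomes
\[
 \sD^{-1}U'\circ U\longrightarrow M_j\longrightarrow V'\circ\sD^{-1}V,
\]
where both arrows are nonzero. Its image is therefore isomorphic to
$M_j$. A sum of pairwise non-isomorphic simple subobjects is direct.
\end{proof}

We will combine this lemma with an elementary observation.

\begin{remark}\label{rem:pairing}
Let $E$ and $E'$ be nonzero graded vector spaces. Suppose that a
homogeneous bilinear map from $E\times E'$ to a one-dimensional graded
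space is nonzero on every pair of nonzero homogeneous vectors.
Then $\dim E=\dim E'=1$, since pairing with a fixed nonzero homogeneous
vector is injective.
\end{remark}

\subsection{Laurent expansions}

Let $e_1,\ldots,e_r$ be the standard basis of $\ZZ^r$, and let
$\|\cdot\|$ be the maximum norm. Write $\Lambda(T_j,T_k)$ for the degree
of the isomorphism $T_j\circ T_k\to T_k\circ T_j$.
Define a skew-symmetric form by $\omega(e_j,e_k)=\Lambda(T_j,T_k)$.
Put $t=q^{1/2}$, and consider the quantum torus over $\ZZ[t^{\pm1}]$
with basis $x^p$, $p\in\ZZ^r$, and product
\begin{equation}\label{eq:torus}
 x^px^{p'}=t^{-\omega(p,p')}x^{p+p'}.
\end{equation}
For $u\in\ZZ^r$, set
\[
 n_k(u)=\omega(u,e_k),\qquad d(u)=\sum_{k=1}^rn_k(u).
\]
We call $d(u)$ the \emph{depth} of $u$. Let $\cN$ consist of $0$ and all
$u$ such that
\[
 n_k(u)\geq0\quad(k\in J),\qquad n_k(u)=0\quad(k\notin J),
 \qquad d(u)>0.
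\]
It is a monoid, and $\cN\cap(-\cN)=\{0\}$. For $u\in\cN$ and
$p\in\ZZ^r$, we have
\begin{equation}\label{eq:omega-bound}
 \omega(p,u)=-\sum_{k\in J}n_k(u)p_k,
 \qquad |\omega(p,u)|\leq\|p\|\,d(u).
\end{equation}
The notation $a\gg0$ means that all coordinates of $a$ are sufficiently
large.

\begin{proposition}[\cite{kk,kkop24}]\label{prop:laurent}
The following statements hold in $\tC$.
\begin{enumerate}
\item The Grothendieck ring embeds in the quantum torus, with
$[T^a]\in t^{\ZZ}x^a$. For any object $U$ and $a\gg0$, all composition
factors of $U\circ T^a$ and $T^a\circ U$ have the form $T^p$.
\item For each simple $L$, there are $g(L),h(L)\in\ZZ^r$ and, for
$a\gg0$, epimorphisms
\[
 L\circ T^a\twoheadrightarrow T^{a+g(L)},\qquad
 T^a\circ L\twoheadrightarrow T^{a+h(L)}.
\]
A unique element $\cl{L}\in t^{\ZZ}[L]$ has the form
\[
 \cl{L}=\sum_{u\in\cN}c_u(L)\,x^{g(L)-u}
       =\sum_{u\in\cN}c_u^*(L)\,x^{h(L)+u},
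 \qquad c_0(L)=c_0^*(L)=1.
\]
All its coefficients are invariant under $t\mapsto t^{-1}$.
\item The map $g$ is a bijection from the simple objects to $\ZZ^r$.
If $L\in\Cw$ has Lusztig parameter $(a_1,\ldots,a_r)$, then
\[
 g(L)_k=a_k-a_{k^+}\quad(k\in J),\qquad g(L)_k=a_k\quad(k\notin J).
\]
\end{enumerate}
\end{proposition}

These facts are proved for $\Cw$ in~\cite{kk} in symmetric type, and
in~\cite{kkop24} in general. They pass to $\tC$ because the $T_k$ with
$k\notin J$ commute with all simple modules; this also explains the
condition $n_k(u)=0$ for such $k$.
The invariance under $t\mapsto t^{-1}$ is the self-duality of simple
modules. The linear map in~(3) is inverse to
$e_k\mapsto\ba^{\bw}(T_k)$; compare~\cite{bi}.

By~(1), the class of any object $U$ has coefficients in
$\ZZ_{\geq0}[t^{\pm1}]$. Let $\supp U\subset\ZZ^r$ be its set of
exponents. Since no cancellation occurs,
\[
 \supp(U\circ V)=\supp U+\supp V,
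\]
and the support of a subquotient of $U$ is contained in $\supp U$.

\begin{lemma}\label{lem:monomial}
Let $L$ be simple and $a\gg0$. Then
\begin{align*}
 \soc(T^a\circ L)\simeq\hd(L\circ T^a)&\simeq T^{a+g(L)},\\
 \soc(L\circ T^a)\simeq\hd(T^a\circ L)&\simeq T^{a+h(L)}.
\end{align*}
Moreover, $h(\sD L)=-g(L)$.
\end{lemma}

\begin{proof}
Take nonzero maps $T^p\to T^a\circ L$ and $L\circ T^a\to T^{p'}$.
Lemma~\ref{lem:nonvanishing} gives a nonzero map
$T^p\circ T^a\to T^a\circ T^{p'}$ between simple objects, so $p=p'$.
Proposition~\ref{prop:laurent} and Remark~\ref{rem:pairing} now give the
first line. The second follows by reversing the tensor product.
Finally, the epimorphism $L\circ T^a\to T^{a+g(L)}$ is adjoint to an
embedding $T^a\to\sD L\circ T^{a+g(L)}$.
The second line therefore gives $a=a+g(L)+h(\sD L)$.
\end{proof}

\section{Modules with generic Lusztig parameters}\label{sec:generic}

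\subsection{A degree estimate}

We write $\deg$ for the highest exponent of $t$, with $\deg0=-\infty$.
A nonzero coefficient of $\cl{L}$ has degree at least $0$.
Choose an integer $\kappa\geq1$ such that, for each of the finitely many
objects $B=\sD^{\pm1}T_k$, the coefficients of $\cl{B}$ have degree at
most $\kappa$, and $\|p-p'\|\leq\kappa$ for all $p,p'\in\supp B$.

\begin{proposition}\label{prop:estimate}
For every simple object $L$ and every $u\in\cN$,
\begin{align}
 \deg c_u(L)&\leq\omega(g(L),u)+\kappa\,d(u)^2,\label{eq:estimate}\\
 \deg c_u^*(L)&\leq\omega(h(L),u)+\kappa\,d(u)^2.\label{eq:estimate-star}
\end{align}
\end{proposition}

\begin{proof}
We prove~\eqref{eq:estimate} for all $L$ at once, by induction on
$d(u)$. It is clear for $u=0$. Suppose that $u\neq0$ and $c_u(L)\neq0$.
Put $g=g(L)$, and choose $k$ with $n_k(u)>0$.

Let $L^+$ be a simple quotient of $L\circ T_k$, and let
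$B=\sD^{-1}T_k$. By~\eqref{eq:adjunction}, $L$ embeds in $L^+\circ B$.
Lemma~\ref{lem:monomial} gives $g(B)=-e_k$. Comparing supports, we find
\[
 g(L^+)\in g+e_k-\cN,\qquad g\in g(L^+)-e_k-\cN.
\]
Hence $g(L^+)=g+e_k$. In each of the two products, the indicated
composition factor therefore accounts for the leading monomial, which
fixes its grading shift. By~\eqref{eq:torus} and positivity, we obtain
the coefficientwise inequalities
\begin{align}
 c_u(L^+)&\leq t^{n_k(u)}c_u(L),\label{eq:up}\\
 c_u(L)&\leq\sum_{\substack{u',u''\in\cN\\u'+u''=u}}
   t^{\omega(g,u'')-n_k(u)+\omega(u'',u')}\,
   c_{u'}(L^+)\,c_{u''}(B).\label{eq:down}
\end{align}

Apply $t\mapsto t^{-1}$ to~\eqref{eq:up}. This gives
\[
 \deg c_u(L^+)\leq\deg c_u(L)-n_k(u).
\]
Thus the term $u''=0$ in~\eqref{eq:down} has degree at most
$\deg c_u(L)-2n_k(u)$, and cannot account for the highest term of
$c_u(L)$. Some term with $u''\neq0$ must do so.
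For this term, $d(u')\leq d(u)-1$. We also have
$\deg c_{u''}(B)\leq\kappa$ and, by~\eqref{eq:omega-bound},
$\omega(u'',u')\leq\kappa\,d(u')$.
The induction hypothesis for $L^+$ yields
\[
 \deg c_u(L)\leq\omega(g,u'')+\kappa\,d(u')
   +\omega(g+e_k,u')+\kappa\,d(u')^2+\kappa.
\]
Since $\omega(e_k,u')\leq0$ and $d(u')^2+d(u')+1\leq d(u)^2$,
this proves~\eqref{eq:estimate}.

Reversing the tensor product exchanges $g$ with $h$ and $\sD$ with
$\sD^{-1}$. It replaces $\omega$ by $-\omega$ and $\cN$ by $-\cN$.
The same argument then proves~\eqref{eq:estimate-star}.
\end{proof}

Since $h(\sD L)=-g(L)$, we obtain two constraints of opposite sign.
For $u\in\cN$,
\begin{equation}\label{eq:constraints}
 \begin{aligned}
 g(L)-u\in\supp L
   &\ \Longrightarrow\ \omega(g(L),u)\geq-\kappa\,d(u)^2,\\
 -g(L)+u\in\supp\sD L
   &\ \Longrightarrow\ \omega(g(L),u)\leq\kappa\,d(u)^2.
 \end{aligned}
\end{equation}

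\subsection{Chambers and leading factors}

For $\bn\in\ZZ_{\geq0}^J$, write $|\bn|=\sum_kn_k$ and
$\bn\cdot g=\sum_kn_kg_k$. Let $D\geq1$ be an integer.
A vector $g\in\ZZ^r$ is \emph{$D$-generic} if
\[
 |\bn\cdot g|>D|\bn|\qquad\text{whenever }0<|\bn|\leq D.
\]
For $g=g(N)$ with $N\in\Cw$, this is
condition~\eqref{eq:intro-generic} on $\ba^{\bw}(N)$.
The signs of these numbers $\bn\cdot g$ partition the $D$-generic
vectors into classes, which we call \emph{$D$-chambers}.

Put $\mathsf B_\rho=\{p\in\ZZ^r:\|p\|\leq\rho\}$.
If $\fc$ is a $D$-chamber and $1\leq D'\leq D-\rho$, then
\begin{equation}\label{eq:thickening}
 \fc+\mathsf B_\rho\ \text{ is contained in a single $D'$-chamber},
\end{equation}
because $|\bn\cdot p|\leq\rho|\bn|$ for $p\in\mathsf B_\rho$.

For simple $N$ and $N'$, Proposition~\ref{prop:laurent} shows that
$N\circ N'$ has exactly one composition factor $Z$ with
$g(Z)=g(N)+g(N')$, counted with multiplicity.
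We call it the \emph{leading factor}.

\begin{proposition}\label{prop:gap}
Let $\ell\geq1$, and let $N,N'$ be simple objects such that $g=g(N)$ and
$g'=g(N')$ lie in the same $\kappa\ell$-chamber.
Every composition factor $Z$ of $N\circ N'$ other than the leading
factor satisfies
\[
 d\bigl(g+g'-g(Z)\bigr)>\ell.
\]
\end{proposition}

\begin{proof}
Put $u=g+g'-g(Z)\in\cN$, and suppose that $0<d(u)\leq\ell$.
For any $v\in\cN$ with $0<d(v)\leq\ell$, the numbers $\omega(g,v)$ and
$\omega(g',v)$ have the same sign, and their absolute values exceed
$\kappa\,d(v)^2$.

Since $g(Z)\in\supp N+\supp N'$, we can write $u=u_1+u_2$ with
$g-u_1\in\supp N$ and $g'-u_2\in\supp N'$.
By~\eqref{eq:constraints}, each nonzero $u_j$ has $\omega(g,u_j)>0$.
Hence $\omega(g,u)>0$.

On the other hand, $\sD Z$ is a composition factor of
$\sD N'\circ\sD N$, and its support contains $h(\sD Z)=-g-g'+u$.
Thus $u=v_1+v_2$ with $-g+v_1\in\supp\sD N$ and
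$-g'+v_2\in\supp\sD N'$.
By~\eqref{eq:constraints}, each nonzero $v_j$ has $\omega(g,v_j)<0$.
Hence $\omega(g,u)<0$, a contradiction.
\end{proof}

\section{Heads and socles of convolution products}\label{sec:heads}

\subsection{A bound for arbitrary pairs}

Let $\mu(U,p)$ be the coefficient of $x^p$ in $[U]$, evaluated at $t=1$.

\begin{proposition}\label{prop:bound}
For all simple objects $M,N,H$ of $\tC$,
\begin{align}
 \dim\HOM(H,N\circ M),\ \dim\HOM(M\circ N,H)
   &\leq\mu\bigl(\sD M,g(N)-g(H)\bigr),\label{eq:bound-one}\\
 \dim\HOM(H,M\circ N),\ \dim\HOM(N\circ M,H)
   &\leq\mu\bigl(M,g(H)-g(N)\bigr).\label{eq:bound-two}
\end{align}
In particular, the lengths of the heads and socles of $M\circ N$ and
$N\circ M$ are bounded independently of $N$.
\end{proposition}

\begin{proof}
Let $A=T^a$ with $a\gg0$, and put $X=T^{a+g(H)}$.
A nonzero map $H\to N\circ M$ is injective. Tensoring with $A$ and
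restricting to $X\subset A\circ H$ therefore gives an embedding
\[
 \HOM(H,N\circ M)\hookrightarrow\HOM(X,A\circ N\circ M)
 \simeq\HOM(X\circ\sD M,A\circ N).
\]
The object $A\circ N$ has simple socle $T^{a+g(N)}$. By left exactness,
the dimension of the last space is at most the multiplicity of this
socle in $X\circ\sD M$, which is $\mu(\sD M,g(N)-g(H))$.

Similarly, the epimorphism $H\circ A\to X$ gives
\[
 \HOM(M\circ N,H)\hookrightarrow\HOM(N\circ A,\sD M\circ X),
\]
and $N\circ A$ has simple head $T^{a+g(N)}$.
This proves~\eqref{eq:bound-one}.
To obtain~\eqref{eq:bound-two}, put $M'=\sD^{-1}M$ and use
\begin{equation}\label{eq:other-order}
 \begin{split}
 \HOM(H,M\circ N)&\simeq\HOM(M'\circ H,N),\\
 \HOM(N\circ M,H)&\simeq\HOM(N,H\circ M').
 \end{split}
\end{equation}
The last assertion follows by summing over $H$, since $g$ is injective.
\end{proof}

\subsection{Detecting a composite near the leading factor}

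Let $M_1,\ldots,M_s$ be pairwise non-isomorphic simple objects, and let
$N,N',H,Q$ be simple. Given nonzero maps
\[
 f_j:H\to N\circ M_j,\qquad\phi_j:M_j\circ N'\to Q,
\]
consider the composites
\begin{equation}\label{eq:composite}
 \chi_j:H\circ N'\xrightarrow{f_j\circ N'}N\circ M_j\circ N'
 \xrightarrow{N\circ\phi_j}N\circ Q.
\end{equation}

\begin{lemma}\label{lem:detect}
Let $\chi=\sum_j\zeta_j\chi_j$ be a homogeneous linear combination with
$\zeta_j\in\Bbbk$ not all zero. Then, for some $j$ and some
$p\in\supp\sD M_j$,
\[
 g(H)+g(Q)+p\in\supp(\im\chi).
\]
\end{lemma}

\begin{proof}
Take $A=T^a$ with $a\gg0$, and put $X=T^{a+g(H)}$ and $Y=T^{a+g(Q)}$.
By Lemma~\ref{lem:monomial}, we have nonzero maps
\begin{align*}
 f_j'&:X\hookrightarrow A\circ H\hookrightarrow(A\circ N)\circ M_j,\\
 \phi_j'&:M_j\circ(N'\circ A)\twoheadrightarrow Q\circ A
          \twoheadrightarrow Y.
\end{align*}
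Lemma~\ref{lem:nonvanishing} shows that
\[
 \chi'=\sum_j\zeta_j\,(A\circ N\circ\phi_j')(f_j'\circ N'\circ A):
 X\circ N'\circ A\longrightarrow A\circ N\circ Y
\]
is nonzero. We factor it in two ways.

First, $\chi'$ factors through the morphism $A\circ\chi\circ A$. Hence
\[
 \supp(\im\chi')\subseteq2a+\supp(\im\chi).
\]
Second, $f_j'$ is the composite
\[
 X\longrightarrow X\circ\sD M_j\circ M_j
 \xrightarrow{\tilde f_j\circ M_j}A\circ N\circ M_j,
\]
where $\tilde f_j:X\circ\sD M_j\to A\circ N$ is its adjoint.
The maps $\tilde f_j$ and $\phi_j'$ act on disjoint tensor factors, so
we may apply $\phi_j'$ first. Thus $\chi'$ factors through a direct sum
of shifts of the objects $X\circ\sD M_j\circ Y$. Hence
\[
 \supp(\im\chi')\subseteq2a+g(H)+g(Q)+\bigcup_j\supp\sD M_j.
\]
Any element of the nonempty set $\supp(\im\chi')$ gives the assertion.
\end{proof}

Set $\lambda=1+\sum_{j,k}|\omega(e_j,e_k)|$, so that
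$d(p)\leq\lambda\|p\|$ for all $p$.
From now on, $\rho$ is a positive integer.

\begin{proposition}\label{prop:first-order}
Let $\fc$ be a $D$-chamber with $D\geq(2\kappa\lambda+1)\rho$.
To each simple $L$ with $\supp L\subseteq\mathsf B_\rho$ one can attach
an exponent $\nu_{\fc}(L)\in\supp L$ with the following properties.
\begin{enumerate}
\item Let $L=\sD M$, and let $N$ be simple with $g(N)\in\fc$.
Then $\soc(N\circ M)$ and $\hd(M\circ N)$ are both isomorphic to the
simple object $H$ with $g(H)=g(N)-\nu_{\fc}(L)$.
\item The resulting composite $M\circ N\to H\to N\circ M$ has degree
$\omega(g(N),\nu_{\fc}(L))$.
\item The map $L\mapsto\nu_{\fc}(L)$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the situation of Lemma~\ref{lem:detect}, with
$\supp\sD M_j\subseteq\mathsf B_\rho$ for all $j$, and with $g=g(N)$ and
$g'=g(N')$ in $\fc$. We first prove that
\begin{equation}\label{eq:claim}
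 \begin{gathered}
 H\circ N'\text{ and }N\circ Q\text{ have the same leading factor }Z,\\
 \text{and }Z\text{ is a composition factor of }\im\chi.
 \end{gathered}
\end{equation}
By~\eqref{eq:bound-one}, both $g-g(H)$ and $g'-g(Q)$ lie in
$\mathsf B_\rho$. Put $\ell=2\lambda\rho$. By~\eqref{eq:thickening}, the
four vectors $g,g',g(H),g(Q)$ lie in one $\kappa\ell$-chamber.

Lemma~\ref{lem:detect} gives a composition factor $Z$ of $\im\chi$ and
some $p\in\mathsf B_\rho$ such that
$g(H)+g(Q)+p\in g(Z)-\cN$. Therefore
\begin{align*}
 d\bigl(g(H)+g'-g(Z)\bigr)&\leq d\bigl(g'-g(Q)-p\bigr)\leq\ell,\\
 d\bigl(g+g(Q)-g(Z)\bigr)&\leq d\bigl(g-g(H)-p\bigr)\leq\ell.
\end{align*}
The object $Z$ occurs in both the source and the target of $\chi$.
By Proposition~\ref{prop:gap}, it is the leading factor of both.
This proves~\eqref{eq:claim}.

Pass to the Serre quotient by all simple objects other than the shifts
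of $Z$. There $H\circ N'$ and $N\circ Q$ both become shifts of $Z$.
We obtain a homogeneous linear map
\[
 \tau:\HOM(H\circ N',N\circ Q)\longrightarrow\Bbbk,
\]
and~\eqref{eq:claim} says that $\tau(\chi)\neq0$.
Comparing the leading monomials of the two products
by~\eqref{eq:torus}, we see that $\tau$ vanishes outside degree
$\omega(g(H),g)$ when $N'=N$ and $Q=H$.

Now take $s=1$. For any simple subobject $H$ of $N\circ M$ and any
simple quotient $Q$ of $M\circ N'$, statement~\eqref{eq:claim} gives
\[
 g-g(H)=g'-g(Q).
\]
The two sides can be varied independently, so this vector depends only
on $M$ and $\fc$. Call it $\nu_{\fc}(\sD M)$. It lies in $\supp\sD M$
by~\eqref{eq:bound-one}, and it determines $H$ and $Q$.
Remark~\ref{rem:pairing}, applied to
$(f_1,\phi_1)\mapsto\tau(\chi_1)$, gives
\[
 \dim\HOM(H,N\circ M)=\dim\HOM(M\circ N',Q)=1.
\]
This proves~(1). For $N'=N$ and $Q=H$, we have
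\[
 \deg f_1+\deg\phi_1=\deg\chi_1=\omega(g(H),g)
 =\omega\bigl(g,\nu_{\fc}(\sD M)\bigr),
\]
which proves~(2).

Finally, suppose that $M_1\not\simeq M_2$ and
$\nu_{\fc}(\sD M_1)=\nu_{\fc}(\sD M_2)$.
Choose $N=N'$ with $g(N)\in\fc$. By~(1), the same object $H=Q$ serves
for both $M_1$ and $M_2$. The maps $\chi_1,\chi_2$ have the same degree,
and some nontrivial linear combination of them is killed by $\tau$.
This contradicts~\eqref{eq:claim} for $s=2$, and proves~(3).
\end{proof}

\begin{proposition}\label{prop:second-order}
Let $\fc$ be a $D$-chamber with $D\geq(2\kappa\lambda+2)\rho$.
Let $M,N$ be simple, with $\supp M\subseteq\mathsf B_\rho$ and
$g(N)\in\fc$. Then $\soc(M\circ N)$ and $\hd(N\circ M)$ are both
isomorphic to the simple object $H$ with $g(H)=g(N)+\nu_{\fc}(M)$.
The composite $N\circ M\to H\to M\circ N$ has degree
$\omega(g(N),\nu_{\fc}(M))$.
\end{proposition}

\begin{proof}
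Let $\fc'$ be the $(D-\rho)$-chamber containing $\fc+\mathsf B_\rho$.
Proposition~\ref{prop:first-order} applies to $\fc'$, and
$\nu_{\fc'}(M)=\nu_{\fc}(M)$ because $\fc\subseteq\fc'$.
Denote this vector by $\nu$.

Let $H$ be a simple subobject of $M\circ N$ or a simple quotient of
$N\circ M$. By~\eqref{eq:bound-two}, $g(H)\in\fc'$.
By~\eqref{eq:other-order}, $N$ is a quotient of $M'\circ H$ or a
subobject of $H\circ M'$, where $M'=\sD^{-1}M$.
Apply Proposition~\ref{prop:first-order} to $M'$ and $H$.
It gives $g(N)=g(H)-\nu$, and shows that the spaces
in~\eqref{eq:other-order} are one-dimensional.
The degrees of their generators add up to
$\omega(g(H),\nu)=\omega(g(N),\nu)$.
\end{proof}

\subsection{The simplicity theorem}

Choose $\rho_0\geq1$ such that $\mathsf B_{\rho_0}$ contains the
supports of all $S_k$ and $\sD S_k$, and put
\[
 K=(2\kappa\lambda+2)\rho_0.
\]
This constant depends only on $R$ and $\bw$.
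For a simple module $M\in\Cw$, let $|M|$ be the sum of the entries of
$\ba^{\bw}(M)$.

\begin{theorem}\label{thm:main}
Let $m\geq1$. Let $M,N$ be simple modules in $\Cw$ such that
$|M|\leq m$ and $g(N)$ lies in a $Km$-chamber $\fc$.
\begin{enumerate}
\item The modules $M\circ N$ and $N\circ M$ have simple heads and
simple socles, and
\[
 \hd(N\circ M)\simeq\soc(M\circ N),\qquad
 \hd(M\circ N)\simeq\soc(N\circ M).
\]
\item Their Lusztig parameters are determined by
\[
 g\bigl(\hd(N\circ M)\bigr)=g(N)+\nu_{\fc}(M),\qquad
 g\bigl(\hd(M\circ N)\bigr)=g(N)-\nu_{\fc}(\sD M).
\]
\item For fixed $N$, the maps $M\mapsto\hd(N\circ M)$ and
$M\mapsto\hd(M\circ N)$ are injective on the simple modules with
$|M|\leq m$.
\end{enumerate}
\end{theorem}

\begin{proof}
The module $M$ is a quotient of a product of at most $m$ cuspidal
modules. Hence $\supp M$ and $\supp\sD M$ lie in $\mathsf B_\rho$ for
$\rho=\rho_0m$. Propositions~\ref{prop:first-order}
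and~\ref{prop:second-order} give all the assertions in $\tC$.

The functor $\Cw\to\tC$ is exact and preserves simplicity.
It therefore sends the socle of a module to a semisimple subobject of
the same length, and the head to a semisimple quotient of the same
length. The assertions in $\Cw$ follow.
\end{proof}

\begin{corollary}\label{cor:density}
Among the simple modules $N\in\Cw$ with $\ba^{\bw}(N)\in[0,X]^r$, all
but a proportion $O(m^{|J|+1}/X)$ satisfy the conclusions of
Theorem~\ref{thm:main} for every $M$ with $|M|\leq m$.
The implied constant depends only on $R$ and $\bw$.
\end{corollary}

\begin{proof}
Put $D=Km$. The vectors $g(N)$ are distinct and lie in $[-X,X]^r$.
Given $\bn\neq0$, choose $k$ with $n_k\geq|\bn|/r$.
Once the other coordinates are fixed, the inequality
$|\bn\cdot g|\leq D|\bn|$ leaves at most $2rD+1$ values of $g_k$.
There are at most $(D+1)^{|J|}$ vectors $\bn$ to consider.
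Thus at most $(D+1)^{|J|}(2rD+1)(2X+1)^{r-1}$ of the $(X+1)^r$ modules
fail to be $D$-generic.
\end{proof}

\section{Explicit formulas in symmetric type}\label{sec:symmetric}

In this section, $\fg$ is symmetric, $\Bbbk$ has characteristic zero,
and $R$ is the symmetric quiver Hecke algebra attached to a quiver.
The classes $\cl{L}$ then form the dual canonical basis, up to
normalization. For simple $M,N$, we write $\Lambda(M,N)$ for the degree
of the nonzero $R$-matrix $M\circ N\to N\circ M$; see~\cite{kkko18}.

\subsection{The extremal terms of a product}

By~\cite{vv,rouquier}, each algebra $R(\beta)$ is graded Morita
equivalent to a nonnegatively graded algebra with semisimple
degree-zero part, and the self-dual simple modules correspond to the
simple modules in degree zero. Consequently, in an expansion
\[
 \cl{L}\cl{N}=\sum_Z\gamma_Z(t)\,\cl{Z},
\]
the terms carrying the highest power of $t$ form a semisimple subobject
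of $L\circ N$. Those carrying the lowest power form a semisimple
quotient. This remains true in $\tC$, because multiplication by the
inverted modules rescales all $\gamma_Z$ by one power of $t$.
The expansion of $\cl{N}\cl{L}$ has coefficients $\gamma_Z(t^{-1})$.

\begin{theorem}\label{thm:symmetric}
Let $M,N,\fc$ be as in Theorem~\ref{thm:main}, and put $g=g(N)$.
\begin{enumerate}
\item For $L=M$ and for $L=\sD M$, the exponent $\nu_{\fc}(L)$ is the
unique point of $\supp L$ maximizing $\omega(g,\cdot)$.
Its coefficient in $\cl{L}$ is $1$.
\item The modules $H=\soc(M\circ N)$ and $Q=\hd(M\circ N)$ each occur
once in $M\circ N$. The spaces $\HOM(N\circ M,M\circ N)$ and
$\HOM(M\circ N,N\circ M)$ are spanned by the $R$-matrices, and
\[
 \Lambda(N,M)=\max_{p\in\supp M}\omega(g,p),\qquad
 \Lambda(M,N)=\max_{p\in\supp\sD M}\omega(g,p).
\]
\item If $M\circ N$ is not simple, then $H\not\simeq Q$ and
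\[
 \cl{M}\cl{N}=t^{-\Lambda(M,N)}\cl{Q}+t^{\Lambda(N,M)}\cl{H}
   +\sum_{Z\not\simeq H,Q}\gamma_Z(t)\,\cl{Z}.
\]
Here $-\Lambda(M,N)<\Lambda(N,M)$, and every exponent of $t$ in the last
sum lies strictly between these two numbers.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\rho=\rho_0m$ and $\ell=2\lambda\rho$.
Fix $L\in\{M,\sD M\}$ and write $\nu=\nu_{\fc}(L)$.
Differences of points of $\supp L$ have depth at most $\ell$, and
$g+\mathsf B_\rho$ lies in one $\kappa\ell$-chamber.

Let $t^s$ be the highest power in the expansion of $\cl{L}\cl{N}$.
By Proposition~\ref{prop:second-order}, $L\circ N$ has a simple socle.
Thus exactly one composition factor carries $t^s$, namely the socle.
Likewise, the head of $N\circ L$ is its only factor carrying $t^{-s}$.
The composite $N\circ L\to L\circ N$ through this simple object therefore
has degree $s$, and the same proposition gives
\begin{equation}\label{eq:top-degree}
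 s=\omega(g,\nu).
\end{equation}

Let $p^*\in\supp L$ be any maximizer of $\omega(g,\cdot)$.
Let $Z$ be a composition factor of $L\circ N$ whose support contains
$g+p^*$, and write
\[
 g(Z)=g+p^*+v=p+g-u,
\]
with $u,v\in\cN$, $p\in\supp L$ and $g-u\in\supp N$.
Then $u+v=p-p^*$, so $u$ and $v$ have depth at most $\ell$.
If $u\neq0$, then~\eqref{eq:constraints} and genericity give
$\omega(g,u)>0$. If $v\neq0$, then~\eqref{eq:constraints} gives
\[
 \omega(g+p^*,v)=\omega(g(Z),v)\geq-\kappa\,d(v)^2,
\]
and genericity gives $\omega(g,v)>0$.
But $\omega(g,u+v)\leq0$ by the choice of $p^*$. H]ence $u=v=0$.

The same argument shows that $p^*+g$ has no other decomposition in
$\supp L+\supp N$. Let $c(t)$ be the coefficient of $x^{p^*}$ in
$\cl{L}$. Comparing coefficients of $x^{g+p^*}$, we obtain
\[
 \gamma_Z(t)=t^{\omega(g,p^*)}c(t)
 \qquad\text{for }g(Z)=g+p^*.
\]
Together with~\eqref{eq:top-degree}, this yields
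\[
 \omega(g,p^*)+\deg c\leq s=\omega(g,\nu)\leq\omega(g,p^*).
\]
So $c$ is constant, and $Z$ carries $t^s$. Only the socle does so, and
only once. Hence $p^*=\nu$ and $c=1$. This proves~(1).
For $L=M$, it also shows that $H$ occurs once in $M\circ N$.

Next take $L=\sD M$. Each occurrence of $Q$ in $M\circ N$ contributes
the exponent $h(\sD Q)=-g+\nu$ to $\sD N\circ\sD M$.
Suppose that
\[
 -g+\nu=(-g+u)+p,\qquad -g+u\in\supp\sD N,\quad p\in\supp\sD M.
\]
Then $u=\nu-p$ has depth at most $\ell$, and $\omega(g,u)\geq0$ by~(1).
The second line of~\eqref{eq:constraints} and genericity force $u=0$.
By~(1) again, $\mu(\sD N\circ\sD M,-g+\nu)=1$, so $Q$ occurs once.

The image of a nonzero map $N\circ M\to M\circ N$ has head and socle
isomorphic to $H$. Since $H$ occurs once, this image is simple.
The map is therefore a scalar multiple of the composite in
Proposition~\ref{prop:second-order}.
The same reasoning applies to maps $M\circ N\to N\circ M$, using $Q$ and
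Proposition~\ref{prop:first-order}. This proves~(2).

We have shown that $t^{\Lambda(N,M)}$ is the highest power in
$\cl{M}\cl{N}$, and that only $H$ carries it.
Applying the argument for~\eqref{eq:top-degree} to $N\circ M$ shows that
$t^{-\Lambda(M,N)}$ is the lowest power, and that only $Q$ carries it.
If $H\simeq Q$, multiplicity one forces $M\circ N$ to be simple.
This proves~(3).
\end{proof}

Part~(3) is the statement conjectured in~\cite{leclerc} for a real
factor.

\begin{remark}[Parametrizations attached to directions]\label{rem:directions}
Let $\xi\in\mathbb R^r$ satisfy $\bn\cdot\xi\neq0$ for all nonzero
$\bn\in\ZZ_{\geq0}^J$. For each $D$, the lattice points near large
positive multiples of $\xi$ lie in one $D$-chamber, and these chambers
are nested. Proposition~\ref{prop:first-order} thus defines an injection
$\nu_\xi$ from the simple objects of $\tC$ to $\ZZ^r$, in every type and
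characteristic.
In the setting of this section, $\nu_\xi=g$ if all coordinates of $\xi$
are negative, by Theorem~\ref{thm:symmetric}(1)
and~\eqref{eq:omega-bound}. So the Lusztig parametrization is one member
of this family. For general $\xi$, the injectivity says that distinct
dual canonical basis vectors have distinct extremal monomials in the
direction $\xi$. The corresponding property of theta functions is the
valuative independence of Cheung--Magee--Mandel--Muller~\cite{cmmm}.
\end{remark}

\subsection{Examples}

Let $\fg$ have rank two, with off-diagonal Cartan entries $-b$, where
$b\geq2$. Take $\bw=(1,2,1,2)$, so that $J=\{1,2\}$ and
\[
 g(N)=(a_1-a_3,\ a_2-a_4,\ a_3,\ a_4).
\]
Put $\alpha=a_1-a_3$ and $\beta=a_4-a_2$.
Write $x_k=x^{e_k}$, and specialize Laurent expansions at $t=1$. With
\[
 y_1=x_2^b\,x_3^{-1},\qquad y_2=x_1^{-b}\,x_3^b\,x_4^{-1},
\]
the exchange relations of~\cite{gls} give
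\[
 [S_1]=x_1,\quad[S_2]=x_2,\quad[S_3]=\frac{x_3}{x_1}(1+y_1),\quad
 [S_4]=\frac{x_4}{x_2}\bigl(1+y_2(1+y_1)^b\bigr).
\]
Hence every simple $L$ has $[L]=x^{g(L)}F_L(y_1,y_2)$ for a polynomial
$F_L$ with constant term $1$. By compatibility of the quantum seed,
multiplying $x^p$ by $y_1^iy_2^j$ increases $\omega(g(N),p)$ by
$2(i\alpha-j\beta)$.

Let $M$ have parameter $(1,0,0,1)$. It is the head of $S_4\circ S_1$.
This product is not simple, since the quantum classes of $S_4$ and $S_1$
do not commute up to a power of $q$.
By the Laurent phenomenon in direction $1$, the coefficient of $y_2$ in
$F_M$ is divisible by $(1+y_1)^{b-1}$. By positivity, it is at most
$(1+y_1)^b$ coefficientwise, and equality does not hold. Therefore
\[
 F_M=1+y_2(1+y_1)^{b-1}.
\]
Suppose that $g(N)$ is $2K$-generic and that $\alpha,\beta>0$.
Theorem~\ref{thm:symmetric} gives
\begin{equation}\label{eq:example}
 \ba^{\bw}\bigl(\hd(N\circ M)\bigr)-\ba^{\bw}(N)=
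 \begin{cases}
  (1,\,0,\,0,\,1),&\beta>(b-1)\alpha,\\
  (2-b,\ b^2-b-1,\ 1,\ 0),&\beta<(b-1)\alpha.
 \end{cases}
\end{equation}

\begin{example}[Non-real modules of positive density]\label{ex:wild}
Let $b\geq3$. We check that $N$ is not real whenever
\[
 \alpha,\beta>0,\qquad\alpha^2+\beta^2<b\,\alpha\beta.
\]
The Laurent phenomenon in direction $2$ shows that $(1+y_2)^\beta$
divides $F_N(0,y_2)$. So the coefficient of $y_2^j$ in $F_N$ is nonzero
for some $j\geq\beta$. In direction $1$, it shows that this coefficient
is divisible by $(1+y_1)^{bj-\alpha}$.
Thus $F_N$ contains a monomial $y_1^iy_2^j$ with
\[
 i\alpha-j\beta\geq j(b\alpha-\beta)-\alpha^2
 \geq b\,\alpha\beta-\alpha^2-\beta^2>0.
\]
Its exponent $p\in\supp N$ satisfies $\omega(g(N),p)>0$.
Now $\Lambda(N,T^a)=\omega(g(N),a)$ by~\cite{kk}, and $T^{a+p}$ is a
composition factor of $N\circ T^a$ for $a\gg0$.
The subadditivity of $\Lambda$ on composition
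factors~\cite[Section~3.2]{kkko18} gives
$\Lambda(N,N)\geq\omega(g(N),p)>0$, whereas a real module has
$\Lambda(N,N)=0$.

These parameters fill an open cone, which contains that of $M$.
Formula~\eqref{eq:example} therefore computes the simple head of a
product of two non-real modules, for a set of $N$ of positive density.
Both of its cases occur in this cone.
\end{example}

\begin{example}[An exceptional hyperplane]\label{ex:affine}
Let $b=2$, and let $N_n$ have parameter $(n,0,0,n)$ with $n\geq1$.
Then $\alpha=\beta$, which is the boundary between the two cases
of~\eqref{eq:example}.
By the Chebyshev recursion for the dual canonical basis in Kronecker
type~\cite{lampe}, $N_n\circ M$ has two composition factors. They carry
the same power of $t$, and their parameters are
\[
 (n+1,0,0,n+1)\qquad\text{and}\qquad(n,1,1,n).
\]
Hence $N_n\circ M$ is semisimple of length two, and its summands realize
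both translations in~\eqref{eq:example}.
The genericity hypothesis in Theorem~\ref{thm:main} therefore cannot be
replaced by a lower bound on the size of $N$.
\end{example}

\end{document}
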